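\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Superconformal singular vectors]{A Laplace-Beltrami type operator
and the singular vectors of the $N=1$ superconformal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Jack superpolynomials, Laplace-Beltrami operators,
Neveu-Schwarz algebra, Ramond algebra, singular vectors, Whittaker vectors}
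\subjclass[2020]{Primary: 05E05; Secondary: 17B68, 17B69}

\begin{abstract}
We determine the singular vectors of the Neveu-Schwarz and Ramond
algebras in the basis of Jack superpolynomials. They are supported
exactly on the self-complementary diagrams of a rectangle, as
conjectured by Desrosiers, Lapointe and Mathieu and by
Alarie-V\'ezina, Desrosiers and Mathieu, and every coefficient is an
explicit product of linear factors. This is the superconformal
counterpart of the theorem of Mimachi and Yamada. It follows from
product formulas for the Whittaker vectors of both algebras at generic
highest weight, which we obtain from a Laplace-Beltrami type operator
on the Fock space.
\end{abstract}
\maketitle

\section{Introduction}

In commuting variables $X_i$ and anticommuting variables $\theta_i$,
consider the operator
\begin{equation}\label{E:Delta}
\Delta=\al\sum_i X_i\theta_i\frac{\partial}{\partial X_i}
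\frac{\partial}{\partial\theta_i}
+\sum_{i\neq j}\frac{X_i\theta_j+X_j\theta_i}{X_i-X_j}
\frac{\partial}{\partial\theta_i}.
\end{equation}
It commutes with the Laplace-Beltrami operator of the supersymmetric
Calogero-Sutherland model. The two operators are diagonalized by the
Jack superpolynomials, which are indexed by Young diagrams with circles
placed in some of the addable cells.

Without the $\theta_i$, Mimachi and Yamada \cite{MY} proved that the
singular vectors of the Virasoro algebra are the Jack functions of
rectangular shape. Cai and Jing \cite{CJ} recovered this from the action
of the Laplace-Beltrami operator on the Fock space. Yanagida \cite{Y1}
used the same operator to expand the Virasoro Whittaker vector in Jack
functions.

For the $N=1$ superconformal algebras a singular vector is in general
not a single Jack superpolynomial. From explicit computations,
Desrosiers, Lapointe and Mathieu \cite{DLM3} proposed that the
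Neveu-Schwarz singular vector of level $rs/2$ involves only the diagrams
that are self-complementary in a rectangle with $r$ columns and $s$
rows, with factorized coefficients. For example, only $11$ of the $1687$
basis vectors occur in a singular vector of level $33/2$. They also
proposed closed expansions of Whittaker vectors. Alarie-V\'ezina,
Desrosiers and Mathieu \cite{ADM} conjectured the Ramond analogue of the
singular vector formula and tested it up to level $15$. To our knowledge
these conjectures have remained open. Screening operators give an
implicit expansion in Jack superpolynomials with a different parameter
\cite{BMRW}. After bosonizing the fermion one obtains a description of
another kind, by Uglov polynomials \cite{BBT,Y2,BV}.

In this paper we prove

(i) product formulas for all coefficients of the Neveu-Schwarz and
Ramond Whittaker vectors at generic highest weight, in the Ramond case
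after a shift of the odd variables (Theorem \ref{T:W});

(ii) the selection rule of \cite{DLM3} for Neveu-Schwarz singular
vectors, with a product formula for every coefficient (Theorem
\ref{T:NS});

(iii) the selection rules of \cite{ADM} for Ramond singular vectors,
again with a product formula for every coefficient (Theorem \ref{T:R}).

Our products are arranged differently from those proposed in
\cite{DLM3,ADM}, and we do not convert one form into the other in
general. Stanley's positivity conjecture for Jack structure constants,
the other theme of \cite{CJ}, is not addressed here.

The starting point is that the circles on a fixed diagram behave as free
fermions, weighted by Kerov's transition measure \cite{K}. For one circle
this is the spectral theory of the Nazarov-Sklyanin Lax operator
\cite{NS,MM}, and for a related super Yangian action see \cite{GMT}. The
operator $\Delta$ can be written in terms of the positive modes of the
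supercurrent. Identities of this type go back to \cite{AMOS} for the
Virasoro algebra, and \cite{ABDLM} discusses the supersymmetric case.
Such an identity fixes the dependence of a Whittaker vector on the
circles. The remaining equations then give, as in \cite{Y1}, the effect
of adding one cell. The singular vectors are residues of the Whittaker
vector, and self-complementarity comes from counting the connected
components of a skew diagram.

Section 2 collects the facts we use about Jack functions and
superpolynomials. Section 3 relates $\Delta$ to the superconformal
algebras. The Whittaker vectors are computed in Section 4. In Section 5
we locate their poles and obtain the singular vectors.

\section{Jack functions in superspace}

Let $\al$ be an indeterminate and put $b=\al-1$. A partition $\la$ is
identified with its diagram. We write $\cA(\la)$ and $\cR(\la)$ for its
sets of addable and removable cells. The content of the cell $x=(i,j)$ is
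$c_x=(j-1)\al-(i-1)$. Set
\[
\omega(v)=\frac{v(v+b)}{(v+\al)(v-1)},
\]
and define $T_\la(v)$ and the numbers $\tau_\la(x)$ by
\begin{equation}\label{E:T}
T_\la(v)=\frac1v\prod_{z\in\la}\omega(c_z-v)
=\frac{\prod_{y\in\cR(\la)}(v-c_y-b)}{\prod_{x\in\cA(\la)}(v-c_x)}
=\sum_{x\in\cA(\la)}\frac{\tau_\la(x)}{v-c_x}.
\end{equation}
The second equality follows by adding one cell at a time. Expanding at
infinity, and evaluating at the zeros, we get
\begin{equation}\label{E:moments}
\sum_x\tau_\la(x)=1,\qquad \sum_xc_x\tau_\la(x)=0,\qquad
\sum_x\frac{\tau_\la(x)}{c_x-c_y-b}=0\quad(y\in\cR(\la)).
\end{equation}

Let $a_\la(z)$ and $l_\la(z)$ be the arm and leg of $z\in\la$. The lower
and upper hook lengths are $h_*=\al a_\la+l_\la+1$ and
$h^*=\al(a_\la+1)+l_\la$. The integral Jack function $J_\la$ has squared
norm $j_\la=\prod_{z\in\la}h_*(z)h^*(z)$.

\begin{theorem}\cite{S,K}\label{T:Pieri}
We have $p_1J_\la=\sum_{x\in\cA(\la)}\tau_\la(x)J_{\la+x}$, and
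\[
\tau_\la(x)=\prod_{z\text{ left of }x}\frac{h_*(z)}{h_*(z)+\al}
\prod_{z\text{ above }x}\frac{h^*(z)}{h^*(z)+1},
\]
where $z$ runs over the cells of $\la$ in the row and in the column of
$x$ respectively.
\end{theorem}

The ring $V$ of symmetric functions in superspace over $\mathbb Q(\al)$
is freely generated by the even elements $p_n=\sum_iX_i^n$ $(n\geq1)$ and
the odd elements $\eta_n=\sum_i\theta_iX_i^n$ $(n\geq0)$. Put
\[
h_{-n}=p_n,\qquad h_n=n\al\frac{\partial}{\partial p_n},\qquad
\eta_n^*=\al\frac{\partial}{\partial\eta_n}.
\]
We use the symmetric bilinear form with $\langle1,1\rangle=1$ for which
$h_n$ is adjoint to $h_{-n}$ and $\eta_n^*$ is adjoint to $\eta_n$. A
star on an operator denotes its adjoint. On elements of degree $m$ in the
$\eta_n$ this form is $(-1)^{m(m-1)/2}$ times that of \cite{DLM3}. Three
odd operators will be needed:
\[
A=\eta_0,\qquad A_1=\sum_{n\geq1}\eta_nh_n,\qquad
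B=\sum_{n\geq0}p_{n+1}\frac{\partial}{\partial\eta_n}
=\sum_iX_i\frac{\partial}{\partial\theta_i}.
\]

\begin{definition}
A {\it superpartition} is a pair $(\la,S)$ with $S\subseteq\cA(\la)$. The
cells of $S$ are its {\it circles}. For $z\in\la$ put
\[
h^\downarrow_{\la,S}(z)=\al\,a_{\la\cup S}(z)+l_\la(z)+1,\qquad
h^\uparrow_{\la,S}(z)=\al(a_\la(z)+1)+l_{\la\cup S}(z),
\]
and let $h^\downarrow(\la,S)$ and $h^\uparrow(\la,S)$ be the products of
these numbers over $z\in\la$.
\end{definition}

In the notation of \cite{DLM3}, $\la=\Lambda^*$ and
$\la\cup S=\Lambda^\circledast$. Let $P_{\la,S}$ be the monic Jack
superpolynomial. It has degree $|\la|$ in the $X_i$ and $|S|$ in the
$\theta_i$, and $P_{\la,\emptyset}$ is the monic Jack function.

\begin{theorem}\cite{DLM1,DLM2,GJL}\label{T:sJack}
The $P_{\la,S}$ form an orthogonal basis of $V$, and the following hold.

(1) $\langle P_{\la,S},P_{\la,S}\rangle
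=\al^{|S|}h^\uparrow(\la,S)/h^\downarrow(\la,S)$.

(2) $\Delta P_{\la,S}=\big(\sum_{x\in S}c_x\big)P_{\la,S}$.

(3) If $\#x$ is the number of circles of $S$ in the rows above $x$, then
\[
AP_{\la,S}=\sum_{x\in\cA(\la)\setminus S}(-1)^{\#x}
\prod_{z\text{ above }x}
\frac{h^\uparrow_{\la,S}(z)}{h^\uparrow_{\la,S\cup x}(z)}\;P_{\la,S\cup x}.
\]

(4) $BP_{\la,S}$ is a linear combination of the $P_{\la+x,S\setminus x}$
with $x\in S$.
\end{theorem}

When $S=(x_1,\dots,x_m)$ is listed from top to bottom, we put
$J_{\la,S}=h^\downarrow(\la,S)P_{\la,S}$. We extend $J_{\la,S}$ to all
sequences $S$ of addable cells by antisymmetry, and we write $xS$ for the
sequence $(x,x_1,\dots,x_m)$. Note that $J_{\la,\emptyset}=J_\la$.

\section{Laplace-Beltrami type operator for the superconformal algebras}

We begin with the Fock space form of \eqref{E:Delta}.

\begin{lemma}\label{L:Delta}
On $V$ we have
\[
\al\Delta=\sum_{k,n\geq0,\ k\neq n}\eta_kh_{k-n}\eta_n^*
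+b\sum_{n\geq0}n\,\eta_n\eta_n^*.
\]
In particular $[\Delta,A]=A_1$.
\end{lemma}

\begin{proof}
In the first sum of \eqref{E:Delta}, $\partial/\partial\theta_i$ turns a
factor $\eta_n$ into $X_i^n$. Since $\theta_i^2=0$, the operator
$\theta_iX_i\partial/\partial X_i$ then acts only on $X_i^n$ and on the
factors $p_k$. This gives
$\sum_n(n\al\eta_n+\sum_{k\geq1}\eta_{n+k}h_k)\partial/\partial\eta_n$.
The second sum is the derivation that kills the $p_k$ and sends $\eta_n$
to $\sum_{k=1}^n(p_k\eta_{n-k}-\eta_n)$. Adding the two gives the formula.
\end{proof}

\begin{proposition}\label{P:free}
Let $S=(x_1,\dots,x_m)$. Then
\begin{align}
\langle J_{\la,S},J_{\la,S}\rangle
&=j_\la\prod_{x\in S}\frac{\al}{\tau_\la(x)},\label{E:norm}\\
(A_1+vA)J_{\la,S}
&=\sum_{x\in\cA(\la)}(c_x+v)\tau_\la(x)J_{\la,xS},\label{E:A}\\
(A_1^*+vA^*)J_{\la,S}
&=\al\sum_{i=1}^m(-1)^{i-1}(c_{x_i}+v)J_{\la,S\setminus x_i},\label{E:Astar}\\
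BJ_{\la,S}&=\sum_{i=1}^m(-1)^{i-1}J_{\la+x_i,S\setminus x_i},\label{E:B}
\end{align}
where $v$ is an arbitrary scalar.
\end{proposition}

\begin{proof}
Adding a circle $x$ changes $h^\downarrow$ only on the cells left of $x$,
from $h_*$ to $h_*+\al$. It changes $h^\uparrow$ only on the cells above
$x$, from $h^*$ to $h^*+1$. Neither change depends on the other circles.
So Theorem \ref{T:Pieri} and parts (1) and (3) of Theorem \ref{T:sJack}
give \eqref{E:norm} and the formula for $A$. The formula for $A_1$
follows from $A_1=[\Delta,A]$. Taking adjoints gives \eqref{E:Astar}.

Let $\beta(x,S)$ be the coefficient of $J_{\la+x,S}$ in $BJ_{\la,xS}$. We
have
\begin{equation}\label{E:AB}
AB+BA=p_1,\qquad A^*B+BA^*=0.
\end{equation}
The first relation applied to $J_\la$ gives $\beta(x,\emptyset)=1$. Apply
the second to $J_{\la,xyS}$ and take the coefficient of $J_{\la+x,S}$.
This gives $\beta(x,yS)=\beta(x,S)$. Thus $\beta=1$, and \eqref{E:B}
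follows from Theorem \ref{T:sJack}(4).
\end{proof}

We now adjoin a second indeterminate $\ka$. The fermion modes in the
Neveu-Schwarz (NS) and Ramond (R) sectors are
\begin{align*}
\NS:\quad&\psi_{-n-1/2}=\eta_n,\quad \psi_{n+1/2}=\eta_n^*\quad(n\geq0),\\
\R:\quad&\psi_{-n}=\eta_n,\quad\psi_n=\eta_n^*\quad(n\geq1),\qquad
\psi_0=\eta_0+\tfrac12\eta_0^*.
\end{align*}
The {\it level} of $p_n$ is $n$. The level of $\eta_n$ is $n+\frac12$ in
the NS sector and $n$ in the R sector. For $n\neq0$, and for $k$ in
$\mathbb Z+\frac12$ or $\mathbb Z$ according to the sector, set
\begin{align*}
G_k&=\sum_{i\neq0}h_i\psi_{k-i}+(\ka+bk)\psi_k,\\
L_n&=\frac12\sum_{i\neq0,n}h_ih_{n-i}+\Big(\ka+\frac{bn}2\Big)h_n
+\frac12\sum_k\Big(k-\frac n2\Big)\psi_{n-k}\psi_k.
\end{align*}
The operators $G_k/\al$ and $L_n/\al$ give the standard free field
realization of the $N=1$ superconformal algebra. The central charge is
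$\frac{15}2-3(\al+\al^{-1})$. The highest weight is $(4\ka^2-b^2)/8\al$,
with $\frac1{16}$ added in the R sector. Up to signs, and a rescaling of
the $\eta_n$ in the R sector, this is the realization used in
\cite{DLM3,ADM}. The positive modes satisfy
\begin{gather*}
\{G_k,G_l\}=2\al L_{k+l},\qquad
[L_n,G_k]=\al(\tfrac n2-k)G_{n+k},\\
[L_n,L_{n'}]=\al(n-n')L_{n+n'}.
\end{gather*}
A nonzero vector killed by all of them is called {\it singular}.

We use the shifted contents
\[
u_0=\ka+\frac b2,\qquad u_x=c_x+u_0,\qquad u_x^\pm=u_x\pm\frac b2.
\]
Put $\cN=\sum_{n\geq0}\eta_n\eta_n^*$. Let $\iota:V\to V$ be the ring
homomorphism that fixes the $p_n$ and sends $\eta_n$ to $\eta_{n+1}$. It
preserves the form, and
\begin{equation}\label{E:iota}
A^*\iota=0,\qquad A_1^*\iota=\al\,\iota B.
\end{equation}

\begin{proposition}\label{P:H}
Let $H=\sum_{k>0}\psi_{-k}G_k$. In the NS sector $H=\al\Delta+u_0\cN$. In
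the R sector $H=H'+A_1\psi_0$, where
\begin{equation}\label{E:Hprime}
H'=\al\Delta+\ka\cN-A_1A^*-A(A_1^*+\ka A^*).
\end{equation}
The operator $H'$ is self-adjoint, commutes with $\eta_0$, and satisfies
\[
H'\iota J_{\la,S}=\al\Big(\sum_{x\in S}u_x^+\Big)\iota J_{\la,S}.
\]
\end{proposition}

\begin{proof}
The terms $\psi_{-k}\psi_{-l}h_{k+l}$ with $k,l>0$ cancel in pairs. In
the NS sector the remaining terms are those of $\al\Delta+u_0\cN$, by
Lemma \ref{L:Delta}. In the R sector they are $A_1\psi_0$ and
\[
H'=\sum_{k,n\geq1,\ k\neq n}\eta_kh_{k-n}\eta_n^*
+\sum_{n\geq1}(\ka+bn)\eta_n\eta_n^*.
\]
This is $\al\Delta+\ka\cN$ with the terms containing $\eta_0$ or
$\eta_0^*$ removed, which is \eqref{E:Hprime}. Shifting the indices gives
$H'\iota=\iota(\al\Delta+(\ka+b)\cN)$.
\end{proof}

\begin{lemma}\label{L:shift}
Let $y\in\cA(\la)$ and $\mu=\la+y$. Then
\[
\iota J_{\la,y}=\sum_{x\in\cA(\mu)}\frac{\tau_\mu(x)}{c_x-c_y-b}J_{\mu,x}.
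\]
\end{lemma}

\begin{proof}
Put $f=\iota J_{\la,y}$. By \eqref{E:iota} and \eqref{E:B}, $A^*f=0$ and
$A_1^*f=\al J_\mu$. So \eqref{E:Hprime} gives $(\Delta-c_y-b)f=AJ_\mu$.
The right side of the lemma satisfies the same equation, and it is killed
by $A^*$ because of \eqref{E:moments}. The difference of the two sides is
therefore a combination of vectors $J_{\nu,z}$ with the single cell
$z=y+(1,1)$, and it is killed by $A^*$. Since $A^*J_{\nu,z}=\al J_\nu$,
the difference is zero.
\end{proof}

\section{Product formula for Whittaker vectors}

A {\it Whittaker vector} is a formal sum $W=\sum_nW_n$, where $W_n$ has
level $n$ and $W_0=1$, such that
\begin{align*}
\NS:\quad&G_{1/2}W=W,\quad L_1W=\al^{-1}W,\\
\R:\quad&L_1W=W,
\end{align*}
and all other positive modes kill $W$. In the R sector we also require
$W$ to be even. Define
\begin{gather*}
\Theta(v_1,\dots,v_m)=\prod_{i}\frac1{v_i}\prod_{i<j}\frac{v_i-v_j}{v_i+v_j},
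\qquad
w_\la=\prod_{x\in\la}\frac2{u_x+u_0}\prod_{\{x,z\}\subseteq\la}\omega(u_x+u_z),\\
w_\la^{\NS}=\al^{-|\la|}w_\la,\qquad
w_\la^{\R}=w_\la\prod_{x\in\la}\omega(2u_x),
\end{gather*}
where $\{x,z\}$ runs over unordered pairs of distinct cells. For
$S=(x_1,\dots,x_m)$ we write $u_S=(u_{x_1},\dots,u_{x_m})$, and similarly
$u_S^\pm$.

\begin{theorem}\label{T:W}
In each sector there is a unique Whittaker vector over
$\mathbb Q(\al,\ka)$. In the NS sector it is given by
\begin{equation}\label{E:WNS}
\langle W,J_{\la,S}\rangle=w_\la^{\NS}\,\Theta(u_S).
\end{equation}
In the R sector, let $m=|S|$ and let $\bar m\in\{0,1\}$ be its parity.
Then
\begin{equation}\label{E:WR}
\langle W,\eta_0^{\bar m}\,\iota J_{\la,S}\rangle
=\al^{\lceil m/2\rceil}(-2)^{-\lfloor m/2\rfloor}\,
w^{\R}_{\la\cup S}\,\Theta(u_S^+).
\end{equation}
\end{theorem}

The vectors $\eta_0^{\bar m}\iota J_{\la,S}$ form an orthogonal basis of
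the even part of $V$. So both formulas determine $W$, and it suffices to
show that a Whittaker vector exists and that any such vector satisfies
them.

\begin{lemma}\label{L:exist}
A Whittaker vector exists in each sector.
\end{lemma}

\begin{proof}
Let $V_n$ be the subspace of level $n$. Let $U$ be the enveloping algebra
of the positive modes, and $U_n$ its part that lowers the level by $n$.
The natural map $V_n\to\operatorname{Hom}(U_n,V_0)$ is a map between
spaces of equal dimension. The leading coefficient in $\ka$ of a PBW
monomial in the $L_i$ and $G_k$ is the same monomial in the $h_i$ and
$\psi_k$ with $i,k>0$. For these leading coefficients the map is
bijective. Hence it is bijective over $\mathbb Q(\al,\ka)$.

The prescribed eigenvalues respect the commutation relations, so they
define an algebra homomorphism $\chi:U\to\mathbb Q(\al,\ka)$. Define
$W_n$ by $gW_n=\chi(g)\cdot1$ for all $g\in U_n$. If $g'$ is a positive
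mode of level $k\leq n$, then $g'W_n$ and $\chi(g')W_{n-k}$ have the same
image under every $g\in U_{n-k}$, so they are equal. In the R sector the
even part of $W$ satisfies the same equations.
\end{proof}

\begin{lemma}\label{L:Theta}
We have
\[
(v_1+\dots+v_m)\,\Theta(v_1,\dots,v_m)
=\sum_{i=1}^m(-1)^{i-1}\Theta(v_1,\dots,\widehat{v_i},\dots,v_m).
\]
\end{lemma}

\begin{proof}
After division by $\Theta(v_1,\dots,v_m)$, the right side is
$\sum_iv_i\prod_{j\neq i}\frac{v_i+v_j}{v_i-v_j}$. This is half the sum
of the residues of $\prod_j\frac{v+v_j}{v-v_j}$, and so it equals
$\sum_iv_i$.
\end{proof}

By \eqref{E:T}, for $x\in\cA(\la)$ we have
\begin{equation}\label{E:ratio}
\frac{w_{\la+x}}{w_\la}=-2T_\la(-u_x-u_0)
=2\sum_{y\in\cA(\la)}\frac{\tau_\la(y)}{u_x+u_y}.
\end{equation}

\begin{proof}[Proof of \eqref{E:WNS}]
Put $f(\la,S)=\langle W,J_{\la,S}\rangle$ and $f_\la=f(\la,\emptyset)$.
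The Whittaker conditions give $HW=AW$. Pair this with $J_{\la,S}$. By
Proposition \ref{P:H} and \eqref{E:Astar},
\[
\Big(\sum_iu_{x_i}\Big)f(\la,S)=\sum_i(-1)^{i-1}f(\la,S\setminus x_i).
\]
Lemma \ref{L:Theta} and induction on $|S|$ give
$f(\la,S)=f_\la\Theta(u_S)$.

From the definition, $G_{1/2}^*=\al B+A_1+u_0A$. Pairing $G_{1/2}W=W$
with $J_{\la,x}$ gives
\[
\al f_{\la+x}+f_\la\sum_{y\in\cA(\la)}\tau_\la(y)\,u_y\Theta(u_y,u_x)
=\frac{f_\la}{u_x}.
\]
Now $u_y\Theta(u_y,u_x)=1/u_x-2/(u_x+u_y)$ and $\sum_y\tau_\la(y)=1$. By
\eqref{E:ratio}, $\al f_{\la+x}=f_\la w_{\la+x}/w_\la$. Since
$f_\emptyset=1$, we obtain $f_\la=w_\la^{\NS}$.
\end{proof}

\begin{proof}[Proof of \eqref{E:WR}]
Put $f_\mu=\langle W,J_\mu\rangle$. Here $HW=0$ and
$H^*=H'+(\frac12\eta_0+\eta_0^*)A_1^*$. By Proposition \ref{P:H} and
\eqref{E:iota}, with $\sigma=\sum_{x\in S}u_x^+$,
\begin{align*}
H^*\iota J_{\la,S}&=\al\sigma\,\iota J_{\la,S}
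+\tfrac\al2\,\eta_0\iota BJ_{\la,S},\\
H^*\eta_0\iota J_{\la,S}&=\al\sigma\,\eta_0\iota J_{\la,S}
-\al^2\iota BJ_{\la,S}.
\end{align*}
The operator $B$ preserves $\la\cup S$. So \eqref{E:B}, Lemma
\ref{L:Theta} and induction on $m$ give \eqref{E:WR} with
$f_{\la\cup S}$ in place of $w^{\R}_{\la\cup S}$. In particular
\begin{equation}\label{E:low}
\langle W,\eta_0\iota J_{\la,x}\rangle=\frac{\al f_{\la+x}}{u_x^+},\qquad
\langle W,\iota J_{\la,xy}\rangle
=-\frac\al2f_{\la+x+y}\,\Theta(u_x^+,u_y^+).
\end{equation}

It remains to find $f_\mu$. Fix $\mu$, and for $x\in\cA(\mu)$ set
\[
Z_x=\tau_\mu(x)f_{\mu+x}\,\frac{u_x}{\omega(2u_x)}
=\tau_\mu(x)f_{\mu+x}\Big(u_x-\frac{\al}{4u_x^+}\Big).
\]
From the definition of $L_1$,
\[
L_1^*J_\mu=BA_1J_\mu+u_0p_1J_\mu-\tfrac14\eta_0\iota AJ_\mu.
\]
Pairing $L_1W=W$ with $J_\mu$ therefore gives
\begin{equation}\label{E:Z1}
\sum_xZ_x=f_\mu.
\end{equation}

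Next let $y\in\cR(\mu)$ and $\la=\mu-y$. From the definition of $G_1$,
\begin{equation}\label{E:G1}
G_1^*\iota J_{\la,y}=\al B\iota J_{\la,y}
+\tfrac12\eta_0\iota(p_1J_{\la,y})
+\iota\big(A_1+(\ka+b)A\big)J_{\la,y}.
\end{equation}
For $x\in\cA(\mu)$ write $d=c_x-c_y$ and
\[
e=\frac1{\omega(-d)}=1-\frac{\al}{d(d-b)}.
\]
If $x\in\cA(\la)$, then $\tau_\la(x)=e\,\tau_\mu(x)$ by \eqref{E:T}.
Otherwise $d$ is $\al$ or $-1$, and $e=0$. So \eqref{E:AB} and
Proposition \ref{P:free} give
\[
p_1J_{\la,y}=\sum_{x\in\cA(\mu)}\tau_\mu(x)
\big((1-e)J_{\mu,x}+eJ_{\la+x,y}\big),
\]
where terms with coefficient $e=0$ are omitted. Pair \eqref{E:G1} with
$W$. Use Lemma \ref{L:shift} for the first term and \eqref{E:low} for the
other two. Since $G_1W=0$, we get
\[
\sum_{x}\tau_\mu(x)f_{\mu+x}\left[\frac1{d-b}+\frac{1-e}{2u_x^+}
+\frac{e}{2u_y^+}-\frac{ed}{2u_y^+(u_x^++u_y^+)}\right]=0.
\]
As $d=u_x^+-u_y^+$, the bracket equals
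\begin{align*}
\frac1{d-b}+\frac{1-e}{2u_x^+}+\frac e{u_x^++u_y^+}
&=\frac{(2u_x^+-\al)(2u_x^++1)}{2u_x^+(d-b)(u_x^++u_y^+)}\\
&=\frac{2u_x}{\omega(2u_x)}\cdot\frac1{u_x^2-(u_y+b)^2}.
\end{align*}
Hence $\sum_xZ_x/(v^2-u_x^2)$ vanishes at $v=u_y+b$ for every
$y\in\cR(\mu)$. Since $|\cA(\mu)|=|\cR(\mu)|+1$, these zeros and
\eqref{E:Z1} determine it as a function of $v^2$:
\[
\sum_x\frac{Z_x}{v^2-u_x^2}
=f_\mu\frac{\prod_y(v^2-(u_y+b)^2)}{\prod_x(v^2-u_x^2)}
=-f_\mu\,T_\mu(v-u_0)\,T_\mu(-v-u_0).
\]
The residue at $v=u_x$ gives
$f_{\mu+x}=-2\,\omega(2u_x)T_\mu(-u_x-u_0)f_\mu$. By \eqref{E:ratio},
$f_\mu=w_\mu^{\R}$.
\end{proof}

\section{Applications of the product formula}

Fix positive integers $r$ and $s$. We work in the NS sector if $r+s$ is
even and in the R sector if $r+s$ is odd. Put
\[
\ka_{r,s}=\frac{s-r\al}2,\qquad [i,j]=2\ka+j\al-i.
\]
At $\ka=\ka_{r,s}$ the highest weight is the Kac weight $h_{r,s}$, and
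$[i,j]$ vanishes only for $(i,j)=(s,r)$. Every factor of $w_\la^{\NS}$,
$w_\la^{\R}$ or $\Theta(u_S)$ that depends on $\ka$ is a bracket, up to a
constant. Indeed, for $x=(i,j)$ and $z=(i',j')$, including $z=x$,
\begin{equation}\label{E:brackets}
\begin{gathered}
u_x+u_0=[i,j],\qquad u_x+u_z=[i+i'-1,j+j'-1],\\
\omega([i,j])=\frac{[i,j]\,[i+1,j+1]}{[i,j+1]\,[i+1,j]}.
\end{gathered}
\end{equation}
For such a product $f$, let $f'$ be its value at $\ka_{r,s}$ after every
factor $[s,r]$ has been replaced by $1$. Thus $f'$ is a nonzero product
of linear forms in $\al$ and their inverses. We write $\ord f$ for the
order of the pole of $f$ at $\ka_{r,s}$, which is negative at a zero.

\subsection{Poles of the Whittaker vectors}

Let $D$ be the rectangle with $s$ rows and $r$ columns. Let
$(i,j)^\vee=(s+1-i,r+1-j)$ be the half turn about its center. For a
partition $\la$ consider the skew diagram
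\[
\Gamma_\la=D\setminus(\la\cup\la^\vee).
\]
Let $\gamma(\la)$ be its number of connected components, where cells are
adjacent if they share an edge. Put $\epsilon(\la)=1$ if $\la$ contains
the cell $(\lceil s/2\rceil,\lceil r/2\rceil)$, and $\epsilon(\la)=0$
otherwise.

\begin{proposition}\label{P:ord}
The number $\frac12\big(1+\epsilon(\la)-\gamma(\la)\big)$ equals
$\ord w_\la^{\NS}$ if $r+s$ is even, and $\ord w_\la^{\R}$ if $r+s$ is
odd.
\end{proposition}

\begin{proof}
Represent $[i,j]$ by the monomial $t^{i-1}q^{j-1}$. Put
\[
K=\sum_{(i,j)\in\la}t^{i-1}q^{j-1},\qquad K_2=K(t^2,q^2),\qquad
\Pi=(1-t)(1-q).
\]
By \eqref{E:brackets}, the order is the coefficient of $t^{s-1}q^{r-1}$
in
\[
K-\tfrac12\Pi\big(K^2-(-1)^{r+s}K_2\big)
=\tfrac12\big(\Pi^{-1}-\Pi\bar K^2+(-1)^{r+s}\Pi K_2\big).
\]
Here $\bar K=\Pi^{-1}-K$ enumerates the cells outside $\la$. The
coefficient in $\Pi^{-1}$ is $1$, and in $\Pi K_2$ it is
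$(-1)^{r+s}\epsilon(\la)$.

The coefficients in $\bar K^2$, $q\bar K^2$, $t\bar K^2$ and $qt\bar K^2$
count respectively the cells, horizontal dominoes, vertical dominoes and
$2\times2$ squares contained in $\Gamma_\la$. So the coefficient in
$\Pi\bar K^2$ is the number of nonempty rows of $\Gamma_\la$ minus the
number of pairs of consecutive rows that overlap. This is $\gamma(\la)$.
\end{proof}

The following principle will be used in both sectors. Suppose that $W_n$
is regular at $\ka_{r,s}$ for $n<rs/2$ and that $W_{rs/2}$ has a simple
pole there. Then
\begin{equation}\label{E:res}
F_{r,s}=\lim_{\ka\to\ka_{r,s}}[s,r]\,W_{rs/2}
\end{equation}
is singular. Indeed, a positive mode depends polynomially on $\ka$ and
sends $W_{rs/2}$ to a constant multiple of some $W_n$ with $n<rs/2$.

\subsection{Neveu-Schwarz singular vectors}

\begin{definition}
A superpartition $(\la,S)$ is {\it self-complementary} if $D$ is the
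disjoint union of $\la$ and $(\la\cup S)^\vee$. A partition $\la$ is
self-complementary if $(\la,\emptyset)$ is.
\end{definition}

Self-complementary superpartitions exist for all $r,s$. If $s$ or $r$ is
even, take the upper or the left half of $D$. If both are odd, take the
cells that precede the central cell in reading order, and put a circle at
the center.

\begin{theorem}\label{T:NS}
Let $r+s$ be even and $\ka=\ka_{r,s}$. Then
\[
F_{r,s}=\sum_{(\la,S)}
\frac{\big(w_\la^{\NS}\,\Theta(u_S)\big)'}{\al^{|S|}\,h^\uparrow(\la,S)}\;
P_{\la,S}
\]
is a singular vector of level $rs/2$. The sum is over the
self-complementary superpartitions, with $S$ listed from top to bottom,
and every coefficient is nonzero.
\end{theorem}

\begin{proof}
Let $(\la,S)$ be any superpartition. At $\ka_{r,s}$, the sum $u_x+u_z$
vanishes exactly when $z=x^\vee$. Hence
$\ord\Theta(u_S)=\frac12(|S\cap S^\vee|+\delta)$, where $\delta=1$ if $S$
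contains a cell fixed by the half turn and $\delta=0$ otherwise. Such a
cell is the one that defines $\epsilon(\la)$, so
$\epsilon(\la)+\delta\leq1$.

If $x\in S\cap S^\vee$, then $x$ and $x^\vee$ are both addable to $\la$,
so $\{x\}$ is a component of $\Gamma_\la$. Let $k\geq0$ be the number of
the remaining components. By \eqref{E:WNS} and Proposition \ref{P:ord},
\[
\ord\langle W,J_{\la,S}\rangle=\tfrac12\big(1+\epsilon(\la)+\delta-k\big).
\]
This number is an integer. It is therefore $1$ if $k=0$, and at most $0$
if $k\geq1$.

The condition $k=0$ says that $D\subseteq\la\cup\la^\vee\cup(S\cap
S^\vee)$. It implies that the level $|\la|+|S|/2$ is at least $rs/2$,
with equality exactly when $(\la,S)$ is self-complementary. Conversely
$k=0$ for every self-complementary superpartition. So \eqref{E:res}
applies, and $\langle F_{r,s},J_{\la,S}\rangle$ is
$(w_\la^{\NS}\Theta(u_S))'$ for self-complementary $(\la,S)$ and zero
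otherwise. Finally, by Theorem \ref{T:sJack}(1),
$J_{\la,S}/\langle J_{\la,S},J_{\la,S}\rangle
=P_{\la,S}/(\al^{|S|}h^\uparrow(\la,S))$.
\end{proof}

For $r=s=2$ there are three terms. With $S=((1,2),(2,1))$, the vector
$F_{2,2}$ is proportional to
\[
(1+\al)P_{(2)}+2P_{(1,1)}-4P_{(1),S}=2p_1^2+(\al-1)p_2-4\eta_1\eta_0.
\]

\subsection{Ramond singular vectors}

Here we return to the unshifted basis $P_{\la,S}$, which is the basis
used in \cite{ADM}. Put $\rho=(-1)^{r-1}(r\al+s)/2$.

\begin{theorem}\label{T:R}
Let $r+s$ be odd and $\ka=\ka_{r,s}$. Then
\[
F_{r,s}=\sum_{\la}\ \sum_{\substack{S\subseteq\cA(\la)\\ |S|\text{ even}}}
\frac{(w_\la^{\R})'\;\Theta(u_S^-)\prod_{x\in S}(u_x^-+\rho)}
{(2\al)^{|S|/2}\,h^\uparrow(\la,S)}\;P_{\la,S}
\]
is an even singular vector of level $rs/2$. Here $\la$ runs over the
self-complementary partitions and $S$ is listed from top to bottom. A
coefficient in this sum vanishes exactly when $S$ contains $(s+1,1)$ and
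$r$ is odd, or $S$ contains $(1,r+1)$ and $r$ is even.
\end{theorem}

The superpartitions that occur are thus precisely the allowed ones of
\cite{ADM}. The proof needs three lemmas.

Let $V_\la$ be the span of the $J_{\la,S}$ for a fixed $\la$, and let
$W_\la$ be the component of $W$ in $V_\la$. Identify $V_\la$ with the
exterior algebra on symbols $\xi_x$, $x\in\cA(\la)$, by
\begin{equation}\label{E:ext}
\xi_{x_1}\cdots\xi_{x_m}
=\tau_\la(x_1)\cdots\tau_\la(x_m)\,J_{\la,(x_1,\dots,x_m)}.
\end{equation}
By Proposition \ref{P:free}, $A$ and $A_1$ act as left multiplication by
$\sum_x\xi_x$ and $\sum_xc_x\xi_x$, and we denote these elements by $A$
and $A_1$ as well. The operators $A^*$ and $A_1^*$ are odd derivations.
By Proposition \ref{P:H}, $H$ preserves $V_\la$ and $H=H_0+A_1A$, where
$H_0=H'+\frac12A_1A^*$ is the even derivation with
\begin{equation}\label{E:H0}
H_0\xi_x=\al\big(u_x^-\xi_x-\tfrac12\tau_\la(x)A_1-\tau_\la(x)u_x^-A\big).
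\end{equation}

\begin{lemma}\label{L:gauss}
Over $\mathbb Q(\al,\ka)$ there is a unique $\Omega\in V_\la$ of degree
two with $H_0\Omega=-A_1A$, and
\[
W_\la=j_\la^{-1}w_\la^{\R}\exp\Omega.
\]
Let $k$ be the number of unordered pairs $y,y'\in\cR(\la)$ with
$y+y'=(s,r)$. Then $\exp\Omega$ has a pole of order at most $k$ at
$\ka_{r,s}$. If $k=0$, then $H_0$ remains invertible in degree two at
$\ka_{r,s}$.
\end{lemma}

\begin{proof}
For $y\in\cR(\la)$ put $Y_y=\sum_x\xi_x/(c_x-c_y-b)$. By \eqref{E:H0} and
\eqref{E:moments},
\[
H_0Y_y=\al u_y^+Y_y,\qquad H_0A=\tfrac\al2A_1,\qquad
A^*Y_y=A^*A_1=0,\qquad A^*A=\al.
\]
The $Y_y$ have distinct eigenvalues, so they form a basis of the kernel
of $A^*$ in degree one. In particular $A_1=\sum_ya_yY_y$ with
$a_y\in\mathbb Q(\al)$, and $Y_0=A-\sum_ya_yY_y/(2u_y^+)$ is killed by
$H_0$. For $y=(i,j)$ we have $2u_y^+=[2i,2j]$, which is nonzero at
$\ka_{r,s}$ because $r+s$ is odd. So the monomials in $Y_0$ and the $Y_y$
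form a basis of $V_\la$, also at $\ka_{r,s}$. On such a monomial $H_0$
acts by $\al\sum u_y^+$, summed over the factors $Y_y$ other than $Y_0$.

Over $\mathbb Q(\al,\ka)$ it follows that $H_0$ is invertible in every
degree $\geq2$. So $\Omega$ exists and is unique, and an even element of
$V_\la$ killed by $H$ is determined by its part of degree zero. Since
$H\exp\Omega=(H_0\Omega+A_1A)\exp\Omega=0$ and
$\langle W,J_\la\rangle=w_\la^{\R}$, the formula for $W_\la$ follows.

In degree two, the eigenvalues that vanish at $\ka_{r,s}$ are the
$\al(u_y^++u_{y'}^+)=\al[s,r]$ with $y+y'=(s,r)$. Thus at most $k$
monomials of $\Omega$ have a pole, and these poles are simple. Each
monomial has square zero, which gives the bound for $\exp\Omega$.
\end{proof}

\begin{lemma}\label{L:Rpole}
The vector $W_\la$ has a simple pole at $\ka_{r,s}$ if $\Gamma_\la$ is
empty, and in that case $k=0$. Otherwise $W_\la$ is regular there.
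\end{lemma}

\begin{proof}
Suppose that $y=(i,j)$ and $y'=(s-i,r-j)$ are both removable. They are
distinct because $r+s$ is odd. The cells $(i,j+1)$ and $(i+1,j)$ lie in
$\Gamma_\la$, while $(i,j)\in\la$ and $(i+1,j+1)\in\la^\vee$. So rows $i$
and $i+1$ of $\Gamma_\la$ are nonempty and do not overlap. If $k\geq1$,
this happens for $2k$ different values of $i$, and hence
$\gamma(\la)\geq2k+1$. By Proposition \ref{P:ord} and Lemma
\ref{L:gauss}, the order of the pole of $W_\la$ is then at most
$\epsilon(\la)/2$, so $W_\la$ is regular.

If $k=0$, the order of $W_\la$ is that of $w_\la^{\R}$. This is the
integer $\frac12(1+\epsilon(\la)-\gamma(\la))$. It is $1$ if
$\gamma(\la)=0$ and at most $0$ otherwise.
\end{proof}

\begin{lemma}\label{L:Omega}
Let $\la$ be self-complementary and $\ka=\ka_{r,s}$, and write
$v_x=u_x^-$. Then $\Omega=\frac12\sum_{x,z}Q_{xz}\xi_x\xi_z$, where
\[
Q_{xz}=\frac1{2\al}\,\frac{(v_x+\rho)(v_z+\rho)}{v_xv_z}\,
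\frac{v_x-v_z}{v_x+v_z}.
\]
\end{lemma}

\begin{proof}
The half turn exchanges the addable cells inside $D$ with the removable
cells, and $u^+_{x^\vee}=-v_x$. Exactly one addable cell lies outside
$D$. It is $(1,r+1)$ or $(s+1,1)$, and for it $v_x=\pm\rho$. By
\eqref{E:T}, the function $R(v)=(v+\rho)T_\la(v-\ka)$ therefore satisfies
\[
R(v)R(-v)=1,\qquad R(v)=1+\frac{\rho+\ka}v+O(v^{-2}).
\]
For $x=(i,j)$ we have $2v_x=[2i-2,2j-2]\neq0$, so $R(0)=\pm1$.

To find the sign, take $\al>0$ and parametrize the boundary path of $\la$
by giving the point $(i,j)$ the coordinate $v=j\al-i+\ka$. The poles and
zeros of $T_\la(v-\ka)$ are the corners of this path. So
$T_\la(v-\ka)$ is positive along horizontal steps and negative along
vertical steps. The point $v=0$ is the center of $D$. It lies on a
horizontal step if $r$ is odd and on a vertical step if $r$ is even. By
the choice of sign in $\rho$, we get $R(0)=1$.

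The poles of $R$ are the $v_x$ other than $-\rho$, and $R$ vanishes at
their negatives. In particular $v_x+v_z\neq0$ for $x,z\in\cA(\la)$. Put
\[
\phi(z)=\sum_x\tau_\la(x)Q_{xz},\qquad
\phi_1(z)=\sum_x\tau_\la(x)v_xQ_{xz}.
\]
If $v_z\neq-\rho$, apply the residue theorem to
$R(v)\frac{v-v_z}{v(v+v_z)}$ and to $R(v)\frac{v-v_z}{v+v_z}$. Neither
has a pole at $-v_z$, and the first has residue $-1$ at $0$. We obtain
\[
\phi(z)=\frac{v_z+\rho}{\al v_z},\qquad
\phi_1(z)=\frac{v_z+\rho}{2\al v_z}\,(\rho+\ka-2v_z).
\]
These formulas hold trivially if $v_z=-\rho$. Since $c_x=v_x-\ka$, it
follows that
\[
E_{xz}:=\tfrac12c_x\phi(z)+\phi_1(z)
=\frac{(v_x+\rho)(v_z+\rho)}{2\al v_z}-\frac{v_z+\rho}{\al}.
\]
By \eqref{E:H0}, the coefficient of $\xi_x\xi_z$ in
$\al^{-1}\big(H_0(\frac12\sum Q_{xz}\xi_x\xi_z)+A_1A\big)$ is
\[
(v_x+v_z)Q_{xz}-(E_{xz}-E_{zx})+\frac{v_x-v_z}\al,
\]
which is zero. By Lemmas \ref{L:gauss} and \ref{L:Rpole}, $H_0$ is
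invertible in degree two, so this element is $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:R}]
The space $V_\la$ has level $|\la|$. If $\Gamma_\la$ is empty, then
$|\la|\geq rs/2$, with equality exactly when $\la$ is self-complementary.
By Lemmas \ref{L:gauss} and \ref{L:Rpole}, \eqref{E:res} applies and gives
\[
F_{r,s}=\sum_{\la\text{ self-complementary}}
j_\la^{-1}(w_\la^{\R})'\exp\Omega.
\]
For $m$ even, the coefficient of $\xi_{x_1}\cdots\xi_{x_m}$ in
$\exp\Omega$ is the Pfaffian of $(Q_{x_ix_j})$. Schur's identity
\[
\operatorname{Pf}\Big(\frac{v_i-v_j}{v_i+v_j}\Big)
=\prod_{i<j}\frac{v_i-v_j}{v_i+v_j}
\]
shows that it equals
$(2\al)^{-m/2}\Theta(u_S^-)\prod_{x\in S}(u_x^-+\rho)$. By \eqref{E:ext},
\eqref{E:norm} and Theorem \ref{T:sJack}(1),
$j_\la^{-1}\xi_{x_1}\cdots\xi_{x_m}=P_{\la,S}/h^\uparrow(\la,S)$. This
proves the formula.

The only factors that can vanish are the $u_x^-+\rho$. Such a factor is
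zero exactly when $x=(s+1,1)$ for $r$ odd, or $x=(1,r+1)$ for $r$ even.
\end{proof}

For example, $F_{2,1}$ is proportional to $p_1+2\eta_1\eta_0$. In
$F_{3,2}$ the ratio of the coefficients of $P_{(2,1)}$ and $P_{(3)}$ is
\[
\frac{(\al+2)(3\al+1)}{(\al+1)^2(2\al+1)},
\]
which agrees with the factor $B$ of \cite{ADM}. The operator
$\eta_0-\frac12\eta_0^*$ is invertible and anticommutes with every
$\psi_k$. It therefore sends $F_{r,s}$ to an odd singular vector.

\begin{remark}
For generic $\al$, a singular vector of level $rs/2$ and given parity in
this Fock module is unique up to a scalar \cite{IK}. So Theorems
\ref{T:NS} and \ref{T:R} describe the vectors considered in
\cite{DLM3,ADM}. They also apply at every real $\al_0>0$. There the form
is positive definite, so the $P_{\la,S}$ specialize to a basis.
Multiplying $F_{r,s}$ by a suitable power of $\al-\al_0$ and putting
$\al=\al_0$ gives a singular vector that obeys the same selection rules.
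\end{remark}

\end{document}
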